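\documentclass[12pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage{hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true,citecolor=darkblue,linkcolor=darkblue,urlcolor=darkblue}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step~#1.}\ }
\setlist[enumerate]{label=\textnormal{(\roman*)},ref=\roman*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}

\title{Common stellar subdivisions by flattening}
\author{Claude}
\date{Autonomous unpublished manuscript}

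\begin{document}

\begin{abstract}
We give a short proof of the theorem of Adiprasito and Pak that any two
triangulations of a polyhedron have a common stellar subdivision. The theorem
implies the weighted form of Oda's strong factorization conjecture, and
Alexander's conjecture. We place the two triangulations at the ends of a
cobordism, and make its projection simplicial by an induction which removes one
circuit at a time.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $T$ be a triangulation of a compact polyhedron $Q\subset\rr^d$. The
\defn{stellar subdivision} of $T$ at a point $p\in Q$ replaces each simplex
containing $p$ by the cones from $p$ over those of its faces which miss~$p$.
A triangulation which can be reached from each of $A$ and $B$ in finitely many
such steps is a \defn{common stellar subdivision} of $A$ and~$B$. We give a new
proof of the following result.

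\begin{thm}[weighted strong factorization \cite{AP}]\label{t:main}
Any two triangulations $A$ and $B$ of a compact polyhedron $Q\subset\rr^d$ have a
common stellar subdivision. If the vertices of $A$ and $B$ have coordinates in a
subfield $K\subseteq\rr$, then all subdivisions can be made at points of~$K^d$.
\end{thm}

The case $K=\qq$ gives the weighted form of a conjecture of Oda \cite{Oda}.

\begin{cor}[\cite{AP}]\label{c:fans}
Any two rational fans with the same support have a common refinement which is
obtained from each of them by star subdivisions at rational rays.
\end{cor}

If inverse subdivisions are also allowed, one has the \defn{weak factorization
theorem}, due to Danilov \cite{Dan} for toric threefolds and to W{\l}odarczyk
\cite{Wlo} and Morelli \cite{Mor} in general. Morelli's argument for strong
factorization, presented in detail in \cite{AMR}, has a gap found by Karu
\cite{Mat}. Theorem~\ref{t:main} remained open until the work of Adiprasito and
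Pak. As observed in \cite{AM}, it also settles a question from PL topology
associated with Alexander \cite{Ale}.

\begin{thm}[Alexander's conjecture \cite{AP}]\label{t:alex}
If two finite simplicial complexes are PL homeomorphic, then they have isomorphic
iterated stellar subdivisions.
\end{thm}

We deduce all three statements from one fact about a single complex.

\begin{thm}[flattening]\label{t:flat}
Let $T$ be a finite simplicial complex in $\rr^n$, and let $v$ be a point outside
its support. Then $T$ has an iterated stellar subdivision in which every face
whose affine hull contains $v$ has an edge on a line through~$v$.
\end{thm}

This is a variant of the scaling proposition in \cite[\S5.2]{AP}, and our proof
borrows several ideas from there, and from Morelli; they are listed in
\S\ref{ss:AP} and \S\ref{ss:Mor}. Two things make it short. First, the conclusion
is a condition on one face at a time, so the theorem applies to its own
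subproblems: we split off a cone, and apply the theorem to the base of the cone
with a new point in place of~$v$. Second, a single application to a cobordism
between $A$ and $B$ gives Theorem~\ref{t:main}, so the two triangulations never
have to be matched simplex by simplex. No result of \cite{AP} is used.

\section{Basic definitions and notation}\label{s:def}

A \defn{complex} is a finite geometric simplicial complex $T$ in some $\rr^n$,
and $|T|$ is its support. We identify a simplex with its vertex set when
convenient, allow the empty face, and write $*$ for the join. The \defn{carrier}
of a point $p\in|T|$ is the face containing $p$ in its relative interior. For a
face $\sigma$, the \defn{link} $\lk\sigma$ consists of the faces $\kappa$ disjoint
from $\sigma$ with $\sigma*\kappa\in T$, and the \defn{antistar} $T-\sigma$
consists of the faces which do not contain~$\sigma$.

If $p$ has carrier $\gamma$, the stellar subdivision at $p$ replaces
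$\gamma*\lk\gamma$ by $p*\partial\gamma*\lk\gamma$. It changes nothing when $p$ is
a vertex. We write $T\lhd T'$ if $T'$ is obtained from $T$ by finitely many
stellar subdivisions, possibly none. Two facts will be used without comment. A
stellar subdivision at $p$ induces the stellar subdivision at $p$ on each
subcomplex containing $p$, and leaves the other subcomplexes unchanged. If the
subcomplex is a cone $y*L$ and $p\in|L|$, then the result is the cone from $y$
over the subdivided~$L$.

Fix a point $v\notin|T|$, called the \defn{anchor}. A \defn{ray} is a half-line
starting at~$v$. A simplex $\sigma\subseteq|T|$ is \defn{radial} if
$v\in\aff\sigma$. A nonradial simplex meets each ray at most once, and contains no
radial simplex. For a radial $\sigma$, write
\begin{equation}\label{e:bary}
v=\sum_{u\in\sigma}a_u u,\qquad \sum_{u\in\sigma}a_u=1,
\end{equation}
and let $\sigma^+$ and $\sigma^-$ be the faces spanned by the vertices with
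$a_u>0$ and $a_u<0$, respectively. Both are nonempty, since $v\notin\sigma$. The
face $\sigma^+*\sigma^-$ is the \defn{circuit} of~$\sigma$. A face of $\sigma$ is
radial exactly when it contains the circuit.

We call $T$ \defn{pointed} if $\sigma^+$ is a single vertex for every radial face
$\sigma$, and \defn{flat} if $\sigma^+$ and $\sigma^-$ are both single vertices
for every radial face~$\sigma$. Thus $T$ is flat when each radial face contains a
radial edge, which is the conclusion of Theorem~\ref{t:flat}.

Finally, $T$ is \defn{regular} if its vertices can be given \defn{heights}
$h(u)\in\rr$ so that every face $\sigma$ has an affine function $\ell_\sigma$ on
$\rr^n$ with
\begin{equation}\label{e:reg}
\ell_\sigma=h\ \text{ at the vertices of }\sigma,\qquad
\ell_\sigma<h\ \text{ at all other vertices of }T.
\end{equation}
The support need not be convex, and the anchor plays no role here.

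\section{Planar case}\label{s:plane}

This section is an illustration and is not used later. For $n=2$, one can prove
Theorem~\ref{t:flat} by cutting $T$ along all lines which join $v$ to a vertex
(Lemma~\ref{l:cut} below). Each resulting triangle has its three vertices on two
consecutive rays, so it has a radial edge. In higher dimensions, cutting creates
new edges whose projections cross, and these call for further cuts.

Figure~\ref{f:cone} shows a different procedure, which does generalize. The cone
$y*L$ on the left is pointed. We flatten its outermost triangle by one
subdivision, which does not touch the other triangles. We then flatten the rest.
This disturbs the part which is already flat, and we repair that part by
continuing along a ray. The general proof reduces every complex to a pointed one,
and then proceeds in this way.

\begin{figure}[hbt]
\begin{tikzpicture}[scale=.9]
\foreach \s in {0,5,10}{
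 \begin{scope}[xshift=\s cm]
  \draw (0,0)--(3,0)--(0,3)--cycle;
  \draw (0,3)--(1,0) (0,3)--(2,0);
  \node[left] at (0,3) {$y$};
  \node[left] at (0,0) {$w$};
  \node[below] at (1.5,0) {$L$};
 \end{scope}}
\draw[->] (3.1,1.5)--(4.1,1.5);
\draw[->] (8.1,1.5)--(9.1,1.5);
\begin{scope}[xshift=5cm]
 \draw[dashed] (2,0)--(2,1);
 \draw[fill=white] (2,1) circle (2.5pt);
\end{scope}
\begin{scope}[xshift=10cm]
 \draw (2,0)--(2,1);
 \draw[dashed] (1,0)--(1,2) (1,1.5)--(2,1);
 \draw[fill=white] (1,1.5) circle (2.5pt);
 \draw[fill=white] (1,2) circle (2.5pt);
\end{scope}
\end{tikzpicture}
\caption{Flattening a pointed cone. The anchor is far below, and rays are drawn
as vertical lines.}
\label{f:cone}
\end{figure}

\section{General case, preparation}\label{s:prep}

\subsection{Cuts and regular complexes}
The two lemmas in this subsection are classical; compare \cite{Zee} for the first,
and \cite{DP}, \cite[\S4]{AMR} and \cite{AI} for the second. We include proofs.

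\begin{lemma}\label{l:cut}
Given affine functions $f_1,\dots,f_m$ and a complex $T$, there is $T'\rhd T$ such
that no $f_i$ takes both positive and negative values on a face of~$T'$. In
particular, $T'$ can be chosen to refine any given triangulation of~$|T|$.
\end{lemma}

\begin{proof}
If $f_1$ takes both signs on an edge, subdivide at its zero on that edge. This
lowers the number of such edges. When none is left, pass to $f_2$, and so on. For
the last claim, choose the $f_i$ so that each face of the given triangulation is
defined by some of the inequalities $f_i\ge0$. Such an inequality holds on a whole
face of $T'$ as soon as it holds at a relative interior point.
\end{proof}

\begin{lemma}\label{l:reg}
Subcomplexes and stellar subdivisions of a regular complex are regular. Every
complex $T$ has a regular iterated stellar subdivision.
\end{lemma}

\begin{proof}
The claim about subcomplexes is clear. Consider a subdivision at a new vertex $p$
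with carrier $\gamma$, and set $h(p)=\ell_\gamma(p)-\ve$ for a small $\ve>0$. A
face $\sigma\not\supseteq\gamma$ has $\ell_\sigma(p)<\ell_\gamma(p)$, so it keeps
its function $\ell_\sigma$. For a new face $p*\rho$, take an affine function $\mu$
which vanishes on $\rho$, is negative at the vertices of $\gamma$ outside $\rho$,
and has $\mu(p)=-1$. Then $\ell_{\rho\cup\gamma}+\ve\mu$ satisfies~\eqref{e:reg}.

Now let $T$ be arbitrary. Choose $f_1,\dots,f_m$ so that each face of $T$ is
defined by some of the inequalities $f_i\ge0$, and take $T'$ from
Lemma~\ref{l:cut}. A copy of $T$ with affinely independent vertices is regular,
with zero heights. By the first part, the corresponding copy of $T'$ is regular,
with heights $g$, say. Let $\sigma\in T'$, let $p$ be a relative interior point of
$\sigma$, and let $\alpha\supseteq\sigma$ be the carrier of $p$ in~$T$. The
identification with the copy is affine on $\alpha$. Hence there is an affine
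function $\ell'$ such that $g-\ell'$ vanishes at the vertices of $\sigma$ and is
positive at the other vertices of $T'$ in~$\alpha$. Put
\[
f=\sum_i|f_i|,\qquad \ell=\sum_i\sgn\bigl(f_i(p)\bigr)\,f_i .
\]
Then $f-\ell$ is nonnegative, zero on $\sigma$, and positive outside~$\alpha$. So
for small $\ve>0$, the heights $f+\ve g$ and the functions
$\ell_\sigma=\ell+\ve\ell'$ satisfy~\eqref{e:reg}.
\end{proof}

\subsection{Subdividing along rays}
In the rest of this section, an anchor $v\notin|T|$ is fixed.

\begin{lemma}\label{l:ray}
Let $\sigma=ab*\kappa$ be a face with a radial edge $ab$, and let $R$ be a ray
which meets~$\sigma$. Then $R\cap\sigma$ is either a point of $\kappa$, or a
segment whose two endpoints have carriers $a*\kappa_0$ and $b*\kappa_0$ for one
and the same, possibly empty, face $\kappa_0$ of~$\kappa$.
\end{lemma}

\begin{proof}
The rays which meet $\sigma$ form a simplicial cone, and the facets $a*\kappa$ and
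$b*\kappa$ are two cross-sections of this cone. So $R$ meets each of them once, in
corresponding faces. All other points of $R\cap\sigma$ have carriers containing
$ab$, and so are not endpoints of $R\cap\sigma$.
\end{proof}

The next lemma lets us subdivide one part of a complex while another part stays
flat. Its proof uses the ray-centric subdivisions of \cite[\S5.2]{AP}.

\begin{lemma}[repair]\label{l:repair}
Let $F$ and $S$ be subcomplexes of $T$. Suppose that $F$ is flat, and that each ray
meets $|F|\cap|S|$ at most once. If $S\lhd S'$, then stellar subdivisions at points
of $|F|\cup|S|$ turn $T$ into a complex which equals $S'$ on $|S|$ and is flat
on~$|F|$.
\end{lemma}

\begin{proof}
By induction, we may assume that $S'$ is the subdivision of $S$ at one point~$x$.
If $x\notin|F|$, subdividing at $x$ suffices. Otherwise, let $R$ be the ray through
$x$, and subdivide $T$, in any order, at the finitely many points where $R$ meets
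nonradial faces of~$F$. The point $x$ is among them, since its carrier lies in
$|F|\cap|S|$ and so has no radial edge. The other points are outside $|S|$. Thus
$S$ becomes~$S'$.

To see that $F$ stays flat, it is enough to show that each radial face
$\sigma=ab*\kappa$ of $F$, with $ab$ radial, is divided into simplices which all
have a radial edge. This is clear if $R$ misses $\sigma$ or meets it in a point
of~$\kappa$. Otherwise, by Lemma~\ref{l:ray}, we subdivide $\sigma$ at two points
$p,q\in R$, in this order, with carriers $a*\kappa_0$ and $b*\kappa_0$, say. The
first subdivision produces the simplices obtained from $\sigma$ by substituting $p$
for one vertex of $a*\kappa_0$. If this vertex is in $\kappa_0$, the simplex
contains $ab$ and misses~$q$. The remaining simplex $p*b*\kappa$ is divided by $q$
into simplices which contain the radial edge~$pq$.
\end{proof}

\subsection{Peeling off a circuit}
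A regular complex has an outermost circuit, and one subdivision turns the star of
this circuit into a cone over a subcomplex of the rest.

\begin{lemma}[peeling]\label{l:peel}
Let $T$ be a regular complex with a radial face. Then there is a circuit $\tau$ for
which the following holds. Define $w\in\tau^+$, $y\in\tau^-$ and $c>0$ by grouping
the positive and the negative terms in \eqref{e:bary} for $\tau$, so that
\begin{equation}\label{e:wy}
v=(1+c)\,w-c\,y .
\end{equation}
Let $T_1$ be the stellar subdivision of $T$ at $y$, and put
\[
T_0=T-\tau^-,\qquad L=\tau^+*\partial\tau^-*\lk\tau .
\]
\begin{enumerate}
\item\label{i:split} The complexes $T_0$ and $y*L$ are subcomplexes of $T_1$ with
intersection $L$, and every radial face of $T_1$ belongs to one of them.
\item\label{i:once} Each ray meets $|L|$ at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
For a radial face $\sigma$, the number $\ell_\sigma(v)=\sum_{u\in\sigma}a_uh(u)$
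depends only on the circuit of~$\sigma$. Choose a circuit $\tau$ which minimizes
it, and from now on let $a_u$ be the coordinates of $v$ in~$\tau$. If a radial face
$\sigma$ contains $\tau^-$, then
\[
0\ \le\ \ell_\sigma(v)-\ell_\tau(v)\ =\ \sum_{u\in\tau^+}a_u\bigl(\ell_\sigma(u)-h(u)\bigr).
\]
By \eqref{e:reg}, this forces $\tau^+\subseteq\sigma$. Thus \emph{every radial face
containing $\tau^-$ contains~$\tau$}.

The carrier of $y$ is $\tau^-$. So the subdivision at $y$ leaves $T_0$ unchanged
and turns $\tau*\lk\tau$ into $y*L$, which meets $T_0$ in~$L$. A radial face of
$T_1$ which is not in $T_0$ lies in a radial face of $T$ containing $\tau^-$, and
hence in $\tau*\lk\tau$. This proves~(\ref{i:split}).

For (\ref{i:once}), suppose that $x,x'\in|L|$ and $x'-v=t(x-v)$ with $t>1$. Let
$\kappa,\kappa'\in\lk\tau$ be minimal with $x\in\tau*\kappa$ and
$x'\in\tau*\kappa'$. Take $z$ in the relative interior of $\tau$, and a small
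$\ve>0$. Since $v\in\aff\tau$, the point
\[
z+\ve t(x-v)\ =\ z+\ve(x'-v)
\]
has carrier $\tau*\kappa$ by the left side, and $\tau*\kappa'$ by the right side.
So $\kappa=\kappa'$. In this simplex, the barycentric coordinates at the vertices
of $\tau^-$ are negative at $v$ and nonnegative at $x$, hence positive at~$x'$.
Then the carrier of $x'$ contains $\tau^-$, contrary to $x'\in|L|$.
\end{proof}

By (\ref{i:split}), in every subdivision of $T_1$ each radial face lies in $|T_0|$
or in $|y*L|$. So flatness and pointedness can be checked on these two sets.

\section{General case of flattening and strong factorization}\label{s:general}

\subsection{Pointed complexes}
We begin with the procedure of Figure~\ref{f:cone}.

\begin{prop}\label{p:pointed}
A regular pointed complex $T$ has a flat iterated stellar subdivision.
\end{prop}

\begin{proof}
Use induction on the number of faces. If no face is radial, then $T$ is flat.
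Otherwise, apply Lemma~\ref{l:peel}. Since $T$ is pointed, $\tau^+$ is the
vertex~$w$. Every maximal face of $y*L$ then contains the radial edge $wy$, so
$y*L$ is flat. The complex $T_0$ is regular and pointed, and has fewer faces
than~$T$. So there is a flat $T_0'\rhd T_0$. Now apply Lemma~\ref{l:repair} to
$T_1$, with $F=y*L$, $S=T_0$ and $S'=T_0'$. The result is flat on both $|T_0|$ and
$|y*L|$, hence flat.
\end{proof}

\subsection{Proof of Theorem~\ref{t:flat}}
By Lemma~\ref{l:reg}, it suffices to treat regular complexes, and all subcomplexes
and stellar subdivisions which arise below are again regular. We argue for all
anchors at once, by induction on the dimension of $T$, and for fixed dimension on
the number of faces. If no face is radial, there is nothing to prove. Otherwise,
apply Lemma~\ref{l:peel} and pass to~$T_1$.

\step{1} \emph{Flatten $T_0$ with respect to $v$.}
The complex $T_0$ is a proper subcomplex of $T$, so by induction there is a flat
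$T_0'\rhd T_0$. Perform the same subdivisions in $T_1$, and call the result~$T_2$.
The cone $y*L$ becomes a cone $y*L'$, where $L'$ is a subcomplex of~$T_0'$.

\step{2} \emph{Flatten the base of the cone with respect to $w$.}
Subdivide $L'$ at $w$. The antistar of $w$ in the resulting complex does not
contain the point $w$, and has smaller dimension than~$T$. By induction, stellar
subdivisions make this antistar flat for the anchor~$w$. In this way we obtain
$L''\rhd L'$ such that
\begin{equation}\label{e:one}
\text{if $\rho\in L''$ and $w\in\aff\rho$, then $w$ has exactly one positive
coordinate in $\rho$.}
\end{equation}
Indeed, either $w$ is a vertex of $\rho$, or $\rho$ belongs to the flattened
antistar.

Return to the anchor $v$, and apply Lemma~\ref{l:repair} to $T_2$, with $F=T_0'$,
$S=L'$ and $S'=L''$. This is allowed by Lemma~\ref{l:peel}(\ref{i:once}). We obtain
$T_3\rhd T_2$ which is flat on $|T_0|$. All subdivisions were made at points of
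$|T_0|$, so $T_3$ equals $y*L''$ on $|y*L|$.

\step{3} \emph{The complex $T_3$ is pointed.}
Only the radial faces $y*\rho$ with $\rho\in L''$ need to be checked. The simplex
$\rho$ lies in a face $\lambda$ of $L$ which contains $\tau^+$, and thus~$w$. By
\eqref{e:wy}, we have $w\in\aff(y*\rho)$. Since $y\notin\aff\lambda$, it follows
that
\[
w\ \in\ \aff(y*\rho)\cap\aff\lambda\ =\ \aff\rho .
\]
Now \eqref{e:wy} and \eqref{e:one} show that $v$ has exactly one positive
coordinate in $y*\rho$.

\smallskip
Proposition~\ref{p:pointed}, applied to $T_3$, completes the proof. \qed

\subsection{Proof of Theorem~\ref{t:main}}
By Lemma~\ref{l:reg}, we may assume that $A$ and $B$ are regular. Identify $\rr^d$
with the hyperplane $x_{d+1}=1$ in $\rr^{d+1}$, and take the anchor $v=0$. The
dilate $2B$ is a regular complex in the hyperplane $x_{d+1}=2$.

Condition \eqref{e:reg} survives small changes of the heights, so we may choose
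generic heights for $A$ and~$2B$. Lift all their vertices to these heights. The
lower faces of the convex hull of the lifted points are simplices, and project to a
triangulation $T$ of the convex hull $P$ of $Q\cup2Q$. Each face $\sigma$ of $A$ is
a face of $T$, as one sees from the supporting function
$\ell_\sigma-M(x_{d+1}-1)$ with $M$ large. In the same way, $2B$ is a subcomplex
of~$T$.

By Theorem~\ref{t:flat}, there is a flat $T'\rhd T$. It restricts to some
$A'\rhd A$ on $Q$, and to $2B'$ on $2Q$, for some $B'\rhd B$. We claim that
$A'=B'$. Let $q\in Q$. The ray through $q$ meets $P$ in the segment $[q,2q]$, which
the relative interiors of the faces of $T'$ divide into finitely many points and
open intervals. The carrier of each interval is radial, so it has a radial edge. By
Lemma~\ref{l:ray}, the carriers of the two endpoints of the interval span the same
cone from~$v$. Going along the segment, we find that the carriers of $q$ and $2q$
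span the same cone. So every $q\in Q$ has the same carrier in $A'$ and in $B'$,
which proves the claim.

Finally, suppose that $A$ and $B$ are defined over~$K$. Choose the functions $f_i$
in Lemma~\ref{l:reg} over $K$. The vertices of $T$ are among those of $A$ and $2B$,
whatever the heights. Each point at which we subdivide, and each new anchor, is a
zero of some $f_i$ on an edge, or a point $w$ or $y$ in \eqref{e:wy}, or the
intersection of a nonradial face with the ray through an earlier such point. By
induction, all these points have coordinates in~$K$. \qed

\section{Proofs of Alexander's conjecture and of the toric corollary}\label{s:alex}

Both deductions are standard; for the first, see \cite{AM} and \cite[\S6]{AP}.

\begin{proof}[Proof of Theorem~\ref{t:alex}]
Let $\varphi:|X|\to|Y|$ be a PL homeomorphism. It is affine on the faces of some
triangulation of $|X|$, and by Lemma~\ref{l:cut} on the faces of some $X'\rhd X$.
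Then $\varphi(X')$ and $Y$ are triangulations of $|Y|$, so they have a common
stellar subdivision~$Z$. Pulling back the subdivisions of $\varphi(X')$ gives
$X\lhd X'\lhd\varphi^{-1}(Z)$, and $\varphi^{-1}(Z)$ is isomorphic to~$Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:fans}]
Every fan becomes simplicial after star subdivisions at its own rays
\cite[Prop.~11.1.7]{CLS}. So let $\Sigma$ and $\Sigma'$ be simplicial. The proof of
Lemma~\ref{l:cut} applies to fans and rational linear forms, so we may assume that
$\Sigma'$ refines~$\Sigma$. Replace each cone of $\Sigma$ by the convex hull of its
primitive generators. This gives a rational complex $A$, and the cones of $\Sigma'$
cut out a rational triangulation $B$ of~$|A|$. Apply Theorem~\ref{t:main} with
$K=\qq$, and take cones from the origin.
\end{proof}

\section{Final remarks and open problems}\label{s:fin}

\subsection{Comparison with the original proof}\label{ss:AP}
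Section numbers in \cite{AP} refer to its arXiv version. From that paper we take
the anchor, the subdivisions along rays, the subdivision at the point $y$ (the
\emph{upper stellation}), and the plan of reaching a one-sided condition first. Our
flat and pointed complexes are counterparts of its \emph{scaled} and \emph{upward
scaled} complexes.

The scaling algorithm of \cite{AP} runs along a star-shaped shelling from a generic
anchor. For each new facet, it replays the list of earlier subdivisions with
corrections inserted, while maintaining sheddings and semisheddings. A second
algorithm then matches $A$ with $B$ facet by facet. Here Step~2 replaces the replay
by one appeal to the theorem in lower dimension, and the cobordism replaces the
second algorithm. Shellings, sheddings, general position of the anchor and Bing's
extension lemma are not needed.

\subsection{Morelli's cobordisms}\label{ss:Mor}
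Cobordisms, their circuits, and the use of regularity to order the circuits are due
to Morelli \cite{Mor}; see \cite[\S\S2--4]{AMR}. The choice of $\tau$ in
Lemma~\ref{l:peel} is an instance of this ordering, and is also the idea behind
line shellings \cite{BM}. Up to orientation, our pointed complexes are the
cobordisms which \emph{point up} in \cite[\S7]{AMR}. Karu's example in \cite{Mat}
shows that the subdivisions used there can destroy this property. The stronger
property of flatness can be restored after each subdivision, by
Lemma~\ref{l:repair}.

\subsection{Smooth centers}
Oda's original conjecture concerns unimodular fans, and allows only subdivisions at
sums of primitive generators. Our centers are dictated by the rays, so the proof
does not apply. Tschinkel and Zhang \cite{TZ} recently proved this conjecture in
dimension three. It would be interesting to find a form of Lemma~\ref{l:repair}
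which uses only smooth centers.

\subsection{Number of subdivisions}
The proof is constructive, but we have not estimated the number of steps. For
convex polygons, a cubic bound is given in \cite[\S3]{AP}. Is there a polynomial
bound in each fixed dimension?

\end{document}
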